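\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
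\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\fo}{\mathfrak o}
\newcommand{\bn}{\mathbf n}
\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}

\begin{document}
\title[Functorial transfer for arbitrary forms]{Functorial transfer in rank one for arbitrary forms and arbitrary local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relative functoriality predicts a comparison between the relative trace formula of a spherical variety $X=H\backslash G$ of rank one and a Kuznetsov formula. Sakellaridis constructed the local transfer operator when $G$ and $H$ are split and the local field has characteristic zero.

We remove these hypotheses. For every form of $X$, over every local field, an explicit composition of Fourier convolutions is an isomorphism from an enlarged space of Kuznetsov test measures onto the space of test measures of the stack $X\times X/G$. For unitary groups in an odd number of variables, the Kuznetsov formula is that of $\GL_2$ with a nontrivial central character. We determine the subspace contributed by a single form, and the cases where it is proper.

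We also prove the fundamental lemma, for the whole spherical Hecke algebra, for the non-split unramified forms in every residual characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Relative functoriality}

Let $X=H\backslash G$ be an affine homogeneous spherical variety with dual group $\SL_2$ or $\PGL_2$. The relative Langlands program \cite{SV} attaches to it a group $G^*$ of semisimple rank one and a special value $L_X$ of an $L$-function, and predicts that the spectrum of $X$ is lifted from the generic spectrum of $G^*$. This lift should come from a comparison of the relative trace formula of $X$ with the Kuznetsov formula of $G^*$, weighted by $L_X$. Sakellaridis \cite[Theorem 1.3.1]{S3} found the local comparison: an explicit isomorphism
\begin{equation}\label{old}
\cT:\cS^-_{L_X}(N_\psi\backslash G^*/N_\psi)\xrightarrow{\ \sim\ }\cS(X\times X/G)
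\end{equation}
between spaces of measures on the affine line. He assumes that $G$ and $H$ are split, that the local field has characteristic zero, and that $X$ is a particular representative of its class modulo automorphisms. The first assumption is a serious one for global purposes: a unitary symmetric space is non-split at half of the places.

The case of a torus in $\PGL_2$, split or not, was settled earlier in \cite{S1}, together with its fundamental lemma; for the group $\SL_2$ see \cite{S2}. Gan and Wan \cite{GW} treat $p$-adic hyperboloids by the theta correspondence. They define the test functions through the Weil representation of $\SL_2$ or its double cover, and prove a fundamental lemma and relative character identities. Li \cite{Li} proves the fundamental lemma for \eqref{old} for the split classical varieties over $p$-adic fields with $p$ odd; his introduction reports on the split exceptional cases.

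Here we prove the transfer theorem for all forms and all local fields, including characteristic two. The statement changes in three ways. The operator and the $L$-value are twisted by a quadratic character $\eta$. For odd unitary groups, $\PGL_2$ is replaced by $\GL_2$ with central character $\eta$; compare the non-standard Galois actions on dual groups in \cite[\S 10]{KS}. Finally, the literal analogue of \eqref{old} is false for an explicit list of forms, and becomes true when the pure inner forms are included. The remaining representatives with dual group $\SL_2$ are treated, in characteristic different from two, in \S\ref{ssadjoint}. We do not address relative characters or the global comparison.

\subsection{Rank-one spherical varieties and their forms}

The split varieties of \cite{S3} are the following. They have models in every characteristic, recalled in \S\ref{ssmodels}.
\begin{equation}\label{table}
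\begin{array}{|c|c|c|c|}
\hline
\text{type }T & X & (r,d) & (s_1,s_2)\\ \hline
A_n & \GL_n\backslash\PGL_{n+1} & (n+1,2) & (n/2,\ n/2)\\
B_n,\ n\ge2 & \SO_{2n}\backslash\SO_{2n+1} & (2,2n) & (n-1/2,\ 1/2)\\
C_n,\ n\ge3 & \Sp_{2n-2}\times\Sp_2\backslash\Sp_{2n} & (n,4) & (n-1/2,\ n-3/2)\\
F_4 & \Spin_9\backslash F_4 & (3,8) & (11/2,\ 5/2)\\
G_2 & \SL_3\backslash G_2 & (2,6) & (5/2,\ 1/2)\\ \hline\hline
\text{type }G & X & & s_0\\ \hline
D_n,\ n\ge2 & \SO_{2n-1}\backslash\SO_{2n} & & n-1\\
B_3'' & G_2\backslash\Spin_7 & & 3\\ \hline
\end{array}
\end{equation}
We always replace $G$ by the quotient which acts faithfully; the lines $C_2$ and $D_4''$ of \cite{S3} then become $B_2$ and $D_4$. In type $T$,
\[
\dim X=(r-1)d,\qquad s_1=\frac{rd}4-\frac12,\qquad s_2=\frac{(r-2)d}4+\frac12 .
\]

Let $F$ be any local field. A \emph{form} is a pair $(G,X)$ over $F$ which becomes isomorphic to a pair in \eqref{table} over a separable closure. We assume that $X(F)\neq\emptyset$, so that $X=H\backslash G$. We will see in Section \ref{secstructure} that there is a canonical coordinate
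\[
c:X\times X\to X\times X\sslash G=\mathbb A^1,
\]
whose set of critical values is $\Sigma=\{0,1\}$ in type $T$ and $\Sigma=\{\pm2\}$ in type $G$. Each tangent space $T_xX$ carries a quadratic form $q_x$. We call $X$ \emph{isotropic} if $q_x$ has a nontrivial zero for some $x\in X(F)$; this holds whenever some stabilizer is noncompact.

A form determines a character $\eta$ of $F^\times$ with $\eta^2=1$. For $A_n$ with $n\ge2$ it corresponds to the quadratic algebra which defines the unitary group. For $C_n$ and $F_4$ it is trivial. In the other cases $X$ is a quadric, and $\eta$ is a discriminant. We set
\[
\begin{array}{llll}
\text{type }T: & \chi=\eta|\cdot|^{d/2}, & L_X=L(\Std,s_1)L(\Std\otimes\eta,s_2), & G^*=\GL_2;\\[2pt]
\text{type }G: & \chi=\eta|\cdot|^{s_0}, & L_X=L(\Ad\otimes\eta,s_0), & G^*=\SL_2.
\end{array}
\]
In type $T$, all functions on $G^*$ have central character $\omega=\eta^r$. Thus $G^*$ may be replaced by $\PGL_2$, except for odd unitary groups.

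\subsection{Notation and the main results}\label{ssnotation}

Fix a nontrivial additive character $\psi$ and the self-dual measure $dx$, and put $\hat g(y)=\int g(x)\psi(xy)dx$ and $d^\times x=dx/|x|$. The absolute value is the module of $F$. We identify a function $g$ on $F$ with the measure $g\,dx$. As in \cite{S3}, $\cF(Y)$ and $\cS(Y)$ denote Schwartz functions and Schwartz measures on the $F$-points of $Y$. If $F$ is non-Archimedean, ``smooth'' means locally constant, ``rapid decay'' means eventual vanishing, and ``flat at a point'' means zero near it.

Let $\cS(X\times X/G)=c_*\cS(X\times X)$. The $F$-points of the stack $\mathfrak X=[X\times X/G]$ come from all pure inner forms $(G^\alpha,X^\alpha)$, and we put
\[
\cS(\mathfrak X)=\sum_{\alpha\in H^1(F,G)}\cS(X^\alpha\times X^\alpha/G^\alpha),
\]
a space of measures on $F$.

On the Kuznetsov side, let
\[
\bn(a)=\begin{pmatrix}1&a\\&1\end{pmatrix},\qquad
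\bw(\xi)=\begin{pmatrix}&-1\\ \xi&\end{pmatrix}\in\GL_2,\qquad
\bw'(\zeta)=\begin{pmatrix}&-\zeta^{-1}\\ \zeta&\end{pmatrix}\in\SL_2 .
\]
For a Schwartz function $\Phi$ on $G^*$ (modulo the center, in type $T$) put
\[
O(\xi)=\iint\Phi(\bn(a)\bw(\xi)\bn(b))\psi(-a-b)\,da\,db,
\]
and define $O(\zeta)$ in the same way with $\bw'(\zeta)$. The standard test measures are $f=O(\xi)d\xi$, resp.\ $f=O(\zeta)|\zeta|d\zeta$. The space $\cS^-_{L_X}=\cS^-_{L_X}(N_\psi\backslash G^*/N_\psi)$ is obtained by adding the smooth measures which vanish near $0$ and near infinity have the form
\[
\bigl(C_1(\xi^{-1})|\xi|^{\frac12-s_1}+C_2(\xi^{-1})\eta(\xi)|\xi|^{\frac12-s_2}\bigr)d^\times\xi,
\quad\text{resp.}\quad C(\zeta^{-1})\eta(\zeta)|\zeta|^{1-s_0}d^\times\zeta,
\]
with $C,C_1,C_2$ smooth. If $\eta|\cdot|^{s_1-s_2}$ extends to a smooth function on $F$, the term with $C_1$ is multiplied by $\log|\xi|$.\footnote{In \cite{S3} the logarithm is printed on the other term. This makes a difference only for Archimedean $F$ and $s_1>s_2$, where Lemma \ref{kirillov} dictates the present placement.}

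For a quasi-character $\nu$, multiplicative convolution by $\nu\psi\,dx$ is given by
\begin{equation}\label{conv}
(\nu\psi\,dx)\star(\varphi\,d^\times y)=\nu(y)\hat g(y)\,dy,\qquad g(u)=\nu(u)\varphi(u^{-1}).
\end{equation}
We use this as a definition whenever $g$ is tempered and both $g$ and $\hat g$ are locally integrable functions. The operation is injective on its domain. The transfer operator is
\begin{align*}
\cT f&=|\xi|^{s_1-\frac12}\cdot\Bigl[\bigl(|\cdot|^{\frac12-s_1}\psi\,dx\bigr)\star\bigl(\eta|\cdot|^{\frac12-s_2}\psi\,dx\bigr)\star f\Bigr] &&\text{in type }T,\\
\cT f&=\eta(\zeta)|\zeta|^{s_0-1}\cdot\Bigl[\bigl(\eta|\cdot|^{1-s_0}\psi\,dx\bigr)\star f\Bigr] &&\text{in type }G.
\end{align*}

\begin{theorem}\label{main}
For every local field $F$ and every form $X$ of a variety in \eqref{table}, the operator $\cT$ is a linear isomorphism
\[
\cT:\cS^-_{L_X}(N_\psi\backslash G^*/N_\psi)\xrightarrow{\ \sim\ }\cS(\mathfrak X).
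\]
If $F$ is Archimedean, it is an isomorphism of Fr\'echet spaces.
\end{theorem}

To describe the contribution of $X$ itself, let $R\subset F$ be the image of $X(F)\times X(F)$ under $c$, and $R^\circ\subset R$ the image of the non-critical points. In type $T$ put $d_0=d$ and $d_1=\dim X$.

\begin{theorem}\label{single}
An element $\mu\in\cS(\mathfrak X)$ belongs to $\cS(X\times X/G)$ if and only if
\begin{enumerate}
\item[(i)] it vanishes outside $R$, and
\item[(ii)] in type $T$, its density is $O(|\xi-a|^{d_a/2-1})$ near each $a\in\{0,1\}\smallsetminus R^\circ$.
\end{enumerate}
The equality $\cS(X\times X/G)=\cS(\mathfrak X)$ holds if and only if $X$ is isotropic and is not a non-split form of $C_n$ or $F_4$.
\end{theorem}

The sets $R$ and $R^\circ$ are studied in Lemma \ref{points}. For split $X$ in characteristic zero, the two theorems give back \eqref{old}. Over a non-Archimedean field, equality fails exactly for $A_1$, $D_2$ and $B_2$ with anisotropic $H$, and for the non-split form of $C_n$.

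Our last result, Theorem \ref{FL}, is the fundamental lemma. For the non-split unramified forms, $\cT$ matches the generating series of $L_X$ with the characteristic function of the integral points of $X$, compatibly with the whole spherical Hecke algebra of $G$.

\subsection{Outline of the proof}

The moment map techniques of \cite{S3} require characteristic zero, and we give up their independence from the classification. In Section \ref{secstructure} we realize $X$ as a quadric or as the variety of primitive idempotents in a Jordan algebra, as is done in the theory of theta correspondences (see \cite{GG}). A stereographic projection then puts $c$ in normal form. In type $T$, the germs of $\cS(X\times X/G)$ are therefore those of pushforwards under quadratic forms, which we describe in Section \ref{secschwartz}. This reduction is that of \cite{S3}; for real hyperbolic spaces it goes back to \cite{Far}.

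Section \ref{secgerms} deals with the Kloosterman germs. In type $T$ we write them as Fourier transforms, extending an observation of \cite{S1}. In type $G$ we compute the Fourier transform of a pushforward from the whole quadric by Weil's formula, in the spirit of \cite{GW}. This requires no normal form, which matters in characteristic two, where the two critical values collide. The fundamental lemma is proven in Section \ref{secFL}.

\section{Structure of $X\times X/G$}\label{secstructure}

\subsection{Models}\label{ssmodels}

A \emph{quadratic space} $(W,q)$ will have even dimension and nondegenerate polar form $B(v,w)=q(v+w)-q(v)-q(w)$. Its discriminant is a quadratic \'etale algebra, the center of the even Clifford algebra. The corresponding character $\eta_W$ is multiplicative in orthogonal sums and unchanged by scaling $q$. A binary space is a multiple of the norm form of its discriminant. Over a non-Archimedean field, every quadratic form in five variables has a nontrivial zero. Hence, over any local field, the nonzero values of a quadratic space form either $F^\times$ or a coset of an open subgroup of index two.

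We let groups act on the left. The models of type $G$ are
\[
X=\{x\in V: q(x)=1\},\qquad c=B,\qquad \eta=\eta_V,
\]
with $V$ a quadratic space of dimension $2n\ge4$. The group is $\SO(V)$ or, for $n=4$, a form of $\Spin_7$ in it. The form $q_x$ is the restriction of $q$ to $T_xX=x^\perp$.

In type $T$ we have a Jordan algebra $J$ of degree $r$, with trace $\tr$, nondegenerate bilinear trace form $c$, and cone of rank-one elements $\Omega$. The model is
\[
X=\{x\in\Omega:\tr x=1\}.
\]
There are three kinds.
\begin{enumerate}
\item[(a)] $r=2$. Here $(J,\det)$ is a quadratic space of dimension $d+2$, with a vector $1$ such that $\det(1)=1$. In terms of the polar form of $\det$, we have $\tr x=\det(x,1)$ and $c(x,y)=\tr x\tr y-\det(x,y)$. The cone $\Omega$ consists of the nonzero zeros of $\det$. The group is the stabilizer of $1$ in $\SO(J)$ or, for $d=6$, a form of $G_2$ in it.
\item[(b)] $r\ge3$, $d=2,4$. Here $X$ is the variety of orthogonal projectors onto lines in a nondegenerate diagonal Hermitian space of rank $r$ over a composition algebra $E$ of dimension $d$, and $J$ is its span. The group is the projective unitary group. For $d=2$ this description also applies when $r=2$.
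\item[(c)] $r=3$, $d=8$. Here $J$ is the Albert algebra of $3\times3$ matrices over an octonion algebra $E$ which are Hermitian for a diagonal form, and $G$ is its automorphism group.
\end{enumerate}
The split data give the varieties \eqref{table}.

A \emph{frame} is an $r$-tuple $(e_1,\dots,e_r)$ of mutually orthogonal idempotents in $X$; in case (a) it is a pair $(x,1-x)$. We write $x\perp y$ for orthogonality of idempotents. We will use the following standard properties, which express the matrix description of $J$. See \cite{GPR} for Albert algebras, and \cite{AHW1,AHW2} for the homogeneity of the quadrics, in arbitrary characteristic.
\begin{enumerate}
\item[(J1)] Every point of $X(F)$, and every orthogonal pair in $X(F)$, is part of a frame over $F$. A frame gives a Peirce decomposition $J=\bigoplus_iFe_i\oplus\bigoplus_{i<j}J_{ij}$, where the $J_{ij}$ are quadratic spaces, and
\[
\tr x=\sum_i x_i,\qquad c(x,y)=\sum_ix_iy_i+\sum_{i<j}B(x_{ij},y_{ij}).
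\]
All $J_{ij}$, for all frames, are similar to one quadratic space $E$ of dimension $d$, which for $r\geq3$ is the composition algebra with its norm.
\item[(J2)] On $\Omega$ we have $x_ix_j=q(x_{ij})$. Let $W=\bigoplus_{j>1}J_{1j}$, an orthogonal sum. The points of $\Omega$ with $x_1=1$ are the $e_1+w+Q(w)$, $w\in W$, where $Q$ is a homogeneous quadratic map into the sum of the remaining Peirce spaces. A point of $X$ is orthogonal to $e_1$ exactly when its components in $Fe_1\oplus W$ vanish.
\item[(J3)] The orbit maps $G\to X$ and $G_x\to\{y\in X:y\perp x\}$ are smooth and surjective. The first assertion also holds in type $G$.
\end{enumerate}
We put $\eta=\eta_E$. For $x=e_1$ we have $T_xX=W$, and $q_x$ is its quadratic form; it has dimension $(r-1)d$ and character $\eta^{r-1}$.

\subsection{Critical points and the invariant-theoretic quotient}

Write $c_x=c(x,\cdot):X\to\mathbb A^1$. In type $T$, by (J2), the map
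\[
\sigma(w)=\frac{e_1+w+Q(w)}{1+q(w)}
\]
is an isomorphism from $\{w\in W:1+q(w)\ne0\}$ onto $\{c_{e_1}\neq0\}\subset X$, and
\begin{equation}\label{normal}
c(e_1,\sigma(w))=\frac1{1+q(w)},\qquad c(e_2,\sigma(w))=\frac{q(w_{12})}{1+q(w)} .
\end{equation}
We call the spaces $W$, for all frames over $F$, the \emph{transversal spaces at} $1$, and the spaces $J_{12}$ the \emph{transversal spaces at} $0$. In the local coordinates
\[
\xi_1=\frac{1-\xi}{\xi}\ \text{ at }1,\qquad \xi_0=\frac{\xi}{1-\xi}\ \text{ at }0,
\]
the two maps \eqref{normal}, restricted to the respective transversal spaces, are simply $q$.

\begin{lemma}
In type $G$ the critical points of $c_x$ are $\pm x$. In type $T$ they are $x$ and the points $y\perp x$.
\end{lemma}

\begin{proof}
In type $G$, the form $B(x,\cdot)$ vanishes on $y^\perp$ exactly when $x$ and $y$ are proportional. In type $T$, take $y=e_1$. It is critical exactly when the $W$-component of $x$ vanishes. By (J2), this means that $x=e_1$ if $x_1\ne0$, and that $x\perp e_1$ if $x_1=0$.
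\end{proof}

\begin{proposition}
For the models above, $F[X\times X]^G=F[c]$. Every form with an $F$-point is isomorphic to one of these models. Pure inner forms have the same $\eta$.
\end{proposition}

\begin{proof}
Over an algebraic closure, $G_x$ is transitive on the fibers of $c_x$ outside $\Sigma$. In type $T$ these are the spheres $q(w)=a\neq0$ in $W$, and the transitivity of $\GL_n$, $\SO_{2n}$, $\Sp_{2n-2}$, $\Spin_9$ and $\SL_3$ on them is classical. In type $G$ it is Witt's theorem, or the conjugacy under $G_2$ of octonions with the same separable characteristic polynomial. Since $c$ is smooth outside $\Sigma$, an invariant is a rational function of $c$. Since $c$ is surjective, it is a polynomial.

A form is a twist of the split pair by a cocycle of automorphisms over the separable closure. Such an automorphism induces an affine map of $\mathbb A^1$, which preserves $\Sigma$ and the image of the diagonal. This map is therefore the identity, except possibly in type $G$ and characteristic two, where it still fixes $0$. The automorphism thus preserves the span of the functions $c_x$, which is the dual of $V$ or $J$, so it is linear. In type $G$ it preserves $\{q=1\}$, hence $q$. For $r=2$ it preserves $c$ and $\tr$, hence the vector $1$, and it preserves $\Omega$, hence $\det$. By Hilbert's Theorem 90, the form is then attached to a twist of $(V,q)$ or of $(J,\det,1)$.

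For $r\ge3$, the only fixed point of $G_x$ in $X$ is $x$. Indeed, a fixed point has no component in $W$, and $G_x$ moves the points orthogonal to $x$. Hence an automorphism of the pair is determined by its effect on $G$. All automorphisms of $G$ come from the algebra with unitary or symplectic involution \cite[\S 26]{KMRT}, or from the Albert algebra, so the form is obtained by twisting that algebra. An algebra with involution $A$ containing a point $x\in X(F)$ is the endomorphism algebra of the Hermitian space $Ax$ over $E=xAx$. An Albert algebra with a primitive idempotent is as in (c).

Twisting by a cocycle in $G$ changes neither the discriminant of $V$ or $(J,\det)$ nor the center of $A$. This gives the last claim.
\end{proof}

\subsection{Rational points}

\begin{lemma}\label{points}
The set $R$ is closed, and $R\smallsetminus\Sigma\subset R^\circ$. Moreover:
\begin{enumerate}
\item In type $G$, if $X$ is isotropic then $R^\circ=F$. Otherwise $\pm2$ are limits of points outside $R$.
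\item In type $T$, $R$ consists of $0$, $1$ and the $\xi$ for which $(1-\xi)/\xi$ is a nonzero value of some $q_x$. We have $1\in R^\circ$ if and only if $X$ is isotropic, and then $R=F$. We have $0\in R^\circ$ if and only if $E$ is isotropic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v\in x^\perp$ be a nonzero isotropic vector, and $\zeta\in F$. Choose $y_0$ with $B(x,y_0)=\zeta$ and $B(v,y_0)=1$. Then $y_0+(1-q(y_0))v$ is a point of $X(F)$ over $\zeta$, different from $\pm x$.

Suppose that $x^\perp$ is anisotropic. By Witt's theorem $R=c_x(X(F))$. The map $c_x$ is proper, because an unbounded sequence with bounded image would accumulate in $\mathbb P(V)$ at an isotropic line in $x^\perp$. Hence $R$ is closed. Let $F'$ be the discriminant algebra of $V$, and $\zeta$ the trace of an element $\neq\pm1$ of norm one in $F'$. If $B(x,y)=\zeta$ with $y\in X(F)$, then $x$ and $y$ span a plane isometric to $F'$. For non-Archimedean $F$ we have $\dim V=4$, so the complement of this plane is binary with trivial discriminant. It is then hyperbolic and contained in $x^\perp$, which is impossible. Such $\zeta$ accumulate at $\pm2$. For $F=\mathbb R$, the form on $x^\perp$ is definite, and $R$ is $[-2,2]$ or the closure of its complement.

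(2) The description of $R$ and the criterion for $1$ follow from \eqref{normal}. The set $R$ is closed by the description of the values of a quadratic space. If $E$ is isotropic, \eqref{normal} gives non-critical points over $0$. If $E$ is anisotropic and $c(e_1,y)=0$, then $q(y_{1j})=y_1y_j=0$ for all $j>1$, so $y\perp e_1$.
\end{proof}

\section{Schwartz measures}\label{secschwartz}

\subsection{Generalities on Schwartz measures}

In the Archimedean case, open sets and maps in the following list are semialgebraic, and covers are finite. We refer to \cite{AG1} and \cite[Appendix B]{AG2} for the first three statements, which are elementary for non-Archimedean $F$.
\begin{enumerate}
\item[(S1)] For an open cover $Y=\bigcup Y_i$, we have $\cS(Y)=\sum\cS(Y_i)$.
\item[(S2)] For a submersion $\pi$ on $Y$, we have $\pi_*\cS(Y)=\cS(\pi(Y))$.
\item[(S3)] For $Y'\subset Y$ open, $\cS(Y')$ consists of the elements of $\cS(Y)$ which are flat at all points outside $Y'$.
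\item[(S4)] A smooth function on $\mathbb R$ or $\mathbb C$ of rapid decay, all of whose derivatives are bounded, is a Schwartz function (by the Landau--Kolmogorov inequalities).
\end{enumerate}
We write $g\equiv g'$ if $g-g'\in\cF(F)$.

\subsection{Pushforward by a quadratic form}

Let $\nu$ be a character of order at most two times $|\cdot|^m$, where $m\geq1$ is an integer. Put $\ell_\nu(x)=\nu(x)|x|^{-1}$, multiplied by $\log|x|$ if $\nu|\cdot|^{-1}$ extends smoothly to $F$. Define
\[
\cK(\nu)=\cF(F)+\ell_\nu\cdot C_c^\infty(F),
\]
and let $\cI(\nu)$ be the space of smooth functions $g$ on $F$ such that $\nu g$ extends smoothly to $\infty\in\mathbb P^1(F)$. These are the Kirillov model and the line model of a principal series of $\GL_2$. The space of germs of $\cK(\nu)$ at $0$ is stable under multiplication by smooth functions and under analytic changes of coordinate fixing $0$. The next two lemmas are classical (cf.\ \cite{JL,RS}); we include proofs valid for every $F$.

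\begin{lemma}\label{kirillov}
The Fourier transform interchanges $\cK(\nu)$ and $\cI(\nu)$. If $g\equiv C\ell_\nu$, the value of $\nu\hat g$ at infinity is a fixed nonzero multiple of $C(0)$.
\end{lemma}

\begin{proof}
The function $\ell_\nu$ is homogeneous modulo polynomials (constants, if $F$ is non-Archimedean), and is not a polynomial. Hence $\hat\ell_\nu=a\nu^{-1}$ on $F^\times$, with $a\neq0$. If $\beta\in C_c^\infty(F)$ equals $1$ near $0$, the transform of $(1-\beta)\ell_\nu$ decays rapidly at infinity with its derivatives, and so does $\widehat{\beta\ell_\nu}-a\nu^{-1}$. This proves the non-Archimedean case.

In the Archimedean case, multiplication by $x^j$ (or $x^j\bar x^k$) becomes a differentiation, which turns $\nu^{-1}(t)$ into a nonzero multiple of $t^{-j}\nu^{-1}(t)$ (or $t^{-j}\bar t^{-k}\nu^{-1}(t)$). If $C$ vanishes to high order at $0$, the transform of $C\ell_\nu$ decays to high order. So the asymptotic expansion of $\nu\hat g$ at infinity is obtained from the Taylor series of $C$ by multiplying each coefficient by a nonzero constant. The claim follows from Borel's lemma and (S4).
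\end{proof}

For a quadratic space $W$ of dimension $2m$, $\Phi\in\cF(W)$ and $t\in F^\times$, Weil's formula \cite{We}, \cite[\S1]{JL} reads, in every characteristic,
\begin{equation}\label{weil}
\int_W\Phi(w)\psi(tq(w))\,dw=\gamma_W\,\eta_W(t)|t|^{-m}\int_W\hat\Phi(w)\psi(-q(w)/t)\,dw .
\end{equation}
Here $\gamma_W$ is a root of unity, and the Fourier transform and the self-dual measure are taken with respect to $\psi\circ B$.

\begin{lemma}\label{quadratic}
For any ball $D$ around $0$ in $W$,
\[
q_*\cS(D)+\cS(F)=\cK(\eta_W|\cdot|^m).
\]
If $W$ is anisotropic, the density of $q_*(dw)$ is $O(|x|^{m-1})$. If moreover $F=\mathbb R$ or $m=1$, it is a positive multiple of $|x|^{m-1}$ on the set of nonzero values of $q$.
\end{lemma}

\begin{proof}
The left side of \eqref{weil} is the Fourier transform of $q_*(\Phi\,dw)$. It therefore lies in $\cI(\nu)$, where $\nu=\eta_W|\cdot|^m$, with leading coefficient $\gamma_W\Phi(0)$. By Lemma \ref{kirillov}, $q_*(\Phi\,dw)\equiv C\ell_\nu$, with $C(0)\neq0$ if $\Phi(0)\ne0$. Multiplying such a $\Phi$ by smooth functions of $q$, we obtain every germ $C$. If $W$ is anisotropic then $q$ is proper, and the remaining claims follow from the homogeneity of $dw$ under similitudes.
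\end{proof}

\subsection{Pushforward to the quotient}

Put $\cM_X=\cS(X\times X/G)+\cS(F)$.

\begin{proposition}\label{push}
The space $\cS(X\times X/G)$ is the sum of $\cS(R^\circ)$ and of the following spaces:
\begin{enumerate}
\item in type $G$, the pushforwards under $c_x$, $x\in X(F)$, of the compactly supported smooth measures on $X(F)$;
\item in type $T$, the spaces $q_*\cS(D)$ in the coordinate $\xi_a$, where $a\in\{0,1\}$ and $D$ is a small ball around $0$ in a transversal space at $a$.
\end{enumerate}
In particular, in type $T$,
\begin{equation}\label{MT}
\cM_X=\{g_0(\xi)+g_1(\xi-1): g_0\in\cK(\chi),\ g_1\in\cK(\chi^{r-1})\}.
\end{equation}
\end{proposition}

\begin{proof}
For $x\in X(F)$, the map $G\times X\to X\times X$, $(\bg,y)\mapsto(\bg x,\bg y)$, is a submersion, and the images of these maps cover $X(F)\times X(F)$. In the Archimedean case finitely many suffice, because a homogeneous variety has finitely many real orbits. By (S1) and (S2),
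\[
\cS(X\times X/G)=\sum_x c_{x*}\cS(X).
\]
The non-critical loci contribute $\cS(R^\circ)$. In type $G$ the critical locus of $c_x$ is finite, which gives (1).

In type $T$, a neighborhood of $x$ is parametrized by a ball in a transversal space at $1$. For a critical point $y\perp x$, choose a frame with $e_1=y$ and $e_2=x$. By (J3) and \eqref{normal}, the tangent space to the $G_x$-orbit of $y$ is complementary to $J_{12}$ in $W$. Hence $G_x\times D\to X$, $(\bg,w)\mapsto\bg\sigma(w)$, is a submersion for a small ball $D\subset J_{12}$. Its image contains the $G_x(F)$-orbit of $y$, and its composition with $c_x$ is $\xi_0=q(w)$. This gives (2), and \eqref{MT} follows from Lemma \ref{quadratic}.
\end{proof}

\section{Determination of the germs}\label{secgerms}

Write $f\in\cS^-_{L_X}$ as $O(\xi)d\xi$, resp.\ $O(\zeta)|\zeta|d\zeta$. In type $T$ let $\iota g(t)=\chi(t)^{-1}g(t^{-1})$; this is an involution of $\cI(\chi)$. Since $s_1-s_2+1=d/2$, formula \eqref{conv} gives
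\begin{align}
\cT f&=\widehat{\iota\hat g}, & g(u)&=\eta(u)|u|^{-\frac12-s_2}O(u^{-1}) &&\text{in type }T,\label{gT}\\
\cT f&=\hat g, & g(t)&=\eta(t)|t|^{-1-s_0}O(t^{-1}) &&\text{in type }G.\label{gG}
\end{align}
We will show that $\cT\cS^-_{L_X}=\cM_X$. The group $G^*$ is covered by the big Bruhat cell and by the set where the upper left entry is nonzero. The first contributes $\cS(F^\times)$ to the standard test measures, and the second contributes the Kloosterman germs.

\subsection{The Kloosterman germ as a Fourier transform}

Let $\theta$ be a character of order at most two times a nonnegative power of $|\cdot|$. For a function $A(y,v)$ put
\[
\Kl_A(u)=\int_F\theta(y)A(y,uy^2)\,\psi(-y^{-1}-uy)\,dy .
\]
We call $A$ an \emph{amplitude} if it is the sum of an element of $\cF(F\times F^\times)$ and a Schwartz function of $y$ alone. Then $\Kl_A$ is smooth on $F$. In the Archimedean case its derivatives are again of this form, so they are bounded.

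\begin{lemma}\label{kloosterman}
\begin{enumerate}
\item If the amplitude $A$ vanishes for $v$ in a neighborhood of $1$, then $\Kl_A\equiv0$.
\item Modulo $\cF(F)$, the functions $\Kl_\phi$ with $\phi\in\cF(F\times F^\times)$ are the same as the functions $\Kl_C$ with $C=C(y)\in\cF(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $v=uy^2$. On the support of $A$ we have $|1-v|\geq\epsilon\max(1,|v|)$ for some $\epsilon>0$, and hence
\begin{equation}\label{large}
|(1-v)/y|\ge\epsilon|u|^{1/2}.
\end{equation}
Let $F$ be non-Archimedean. For $z$ in a small ideal, independent of $u$ and $y$, the substitution $y\mapsto y(1+z)$ preserves $\theta(y)A(y,uy^2)$. It adds to the phase the term
\[
\frac{1-v}{y}\Bigl(z-\frac{z^2}{(1+z)(1-v)}\Bigr).
\]
If the ideal is small enough, the bracket is a measure-preserving bijection of it. By \eqref{large}, the average over $z$ vanishes for large $u$.

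Let $F$ be Archimedean. The $y$-derivative of the phase is $(1-v)/y^2$, so integration by parts gives
\begin{equation}\label{parts}
\Kl_{(1-v)A}=\Kl_{y\mathcal DA},\qquad \mathcal D=a(y\partial_y+2v\partial_v)+b,
\end{equation}
for constants $a,b$. There is no boundary term, as $y^2\theta(y)\to0$ at $0$. For $F=\mathbb C$ the derivatives are holomorphic, and there is a conjugate identity with $1-\bar v$ and $\bar y$. Replace $A$ by $y\mathcal D(A/(1-v))$, and repeat this $M$ times. The result is bounded by the modulus of $(y/(1-v))^M$ times a rapidly decreasing function of $y$. Now \eqref{large} and (S4) prove (1).

(2) Let $\beta\in C_c^\infty(F^\times)$ equal $1$ near $1$. By (1), $\Kl_C\equiv\Kl_{C(y)\beta(v)}$, which gives one inclusion. Conversely, by (1) we may assume that $\phi$ is supported where $v$ is close to $1$. In the non-Archimedean case, (1) gives $\Kl_\phi\equiv\Kl_C$ with $C=\phi(\cdot,1)$.

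In the Archimedean case write
\[
\phi=\phi(y,1)\beta(v)+(1-v)\phi_1+(1-\bar v)\phi_2,
\]
omitting the last term if $F=\mathbb R$. The $\phi_i$ can be taken with $v$-support in a fixed compact subset of $F^\times$, and vanishing along $y=0$ to the same order as $\phi$. By \eqref{parts}, the last two terms may be replaced by an amplitude of the same kind which vanishes to one order higher. Iterating, we obtain $C_j\in\cF(F)$ vanishing to order $j$ at $0$. By Borel's lemma, choose $C\in\cF(F)$ with Taylor series $\sum C_j$. For every $M$, the difference $\Kl_\phi-\Kl_{C\beta}$ is then given by an amplitude with compact $v$-support which is $O(|y|^M)$. On its support $|y|\asymp|u|^{-1/2}$, so the difference decays rapidly, and (S4) applies.
\end{proof}

\subsection{The transfer in type $T$}

\begin{proposition}\label{typeT}
In type $T$, the operator $\cT$ is a bijection from $\cS^-_{L_X}$ onto $\cM_X$.
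\end{proposition}

\begin{proof}
For $a\ne0$,
\[
\bn(a)\bw(\xi)\bn(b)=a\xi\begin{pmatrix}1&0\\ a^{-1}&(a^2\xi)^{-1}\end{pmatrix}\bn\bigl(b-(a\xi)^{-1}\bigr).
\]
Integrating over $b$ and putting $a=1/y$, we see that the second open set contributes exactly the functions
\begin{equation}\label{OGL}
O(u^{-1})=\int\omega(uy)|y|^{-2}\phi(y,uy^2)\psi(-y^{-1}-uy)\,dy,\qquad\phi\in\cF(F\times F^\times).
\end{equation}
With $v=uy^2$ we have
\[
\eta(u)|u|^{-\frac12-s_2}\omega(uy)|y|^{-2}=\eta\omega(v)|v|^{-\frac12-s_2}\,\theta(y),\qquad \theta=\omega|\cdot|^{2s_2-1}=\chi^{r-2},
\]
and the function of $v$ can be absorbed in $\phi$. The asymptotics of $f$ at infinity say precisely that $g$ has the germ of an element of $\cK(\chi)$ at $0$. By Lemma \ref{kloosterman}, the function $g$ of \eqref{gT} thus ranges over
\[
\cK(\chi)+\{\Kl_C:C\in\cF(F)\}.
\]

By Lemma \ref{kirillov}, the map $g\mapsto\widehat{\iota\hat g}$ takes $\cK(\chi)$ onto itself. For $g=\Kl_C$ we have $\hat g(y)=\theta(y)C(y)\psi(-y^{-1})$, so
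\[
\iota\hat g(t)=\chi(t)^{1-r}C(t^{-1})\psi(-t).
\]
Modulo $\cF(F)$ these functions exhaust $\psi(-t)\cI(\chi^{r-1})$, whose Fourier transform is the translate of $\cK(\chi^{r-1})$ to $\xi=1$. The image of $\cT$ is therefore \eqref{MT}. Injectivity was noted after \eqref{conv}.
\end{proof}

\begin{remark}
For an odd unitary group, the same computation with trivial central character yields $\cK(\eta\chi^{r-1})$ at $\xi=1$. So Theorem \ref{main} would be false with $\PGL_2$. If $\eta(-1)=-1$, the central character cannot be removed by twisting with a character of the determinant either.
\end{remark}

\subsection{The transfer in type $G$}

\begin{proposition}\label{typeG}
In type $G$, the operator $\cT$ is a bijection from $\cS^-_{L_X}$ onto $\cM_X$.
\end{proposition}

\begin{proof}
For $v\neq0$,
\[
\bn(v/\zeta)\bw'(\zeta)\bn(b)=\begin{pmatrix}v&0\\ \zeta&v^{-1}\end{pmatrix}\bn\bigl(b-(v\zeta)^{-1}\bigr).
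\]
The asymptotics of $f$ at infinity say that the function $g$ of \eqref{gG} is smooth at $0$. Hence $g$ ranges over the sums of a Schwartz function and a function
\[
k_\phi(t)=\chi(t)^{-1}\int\phi(t^{-1},v)\,\psi(-t(v+v^{-1}))\,dv,\qquad\phi\in\cF(F\times F^\times).
\]
The map $v+v^{-1}$ is a submersion away from $v=\pm1$. By (S1) and (S2) we may therefore assume, modulo $\cF(F)$, that $\phi(s,v)$ has compact support in $v$. The class of $k_\phi$ then depends only on the Taylor series of $\phi$ along $s=0$, which in the non-Archimedean case means on $\phi(0,\cdot)$.

Fix $x\in X(F)$. For $\Phi\in C_c^\infty(V\smallsetminus\{0\})$ put
\[
g_\Phi(t)=\int_X\Phi(y)\psi(-tB(x,y))\,dy=\int_F\psi(-a)\int_V\Phi(y)\psi\bigl(aq(y)-tB(x,y)\bigr)\,dy\,da .
\]
Here $X$ has the Leray measure, and the equality is Fourier inversion. The transform $\hat g_\Phi$ is $c_{x*}(\Phi\,dy)$. By Proposition \ref{push}, it suffices to show that the $g_\Phi$ and the $k_\phi$ give the same classes modulo $\cF(F)$.

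The gradient of the inner phase is $ay-tx$. If $a/t$ lies outside a suitable compact set $Z\subset F^\times$, its size on the support of $\Phi$ is comparable to that of $(a,t)$. There the inner integral decays rapidly in $(a,t)$, by integration by parts or by averaging over small translations. For large $t$ we may thus insert $\beta(a/t)$, where $\beta\in C_c^\infty(F^\times)$ equals $1$ near $Z$, with a rapidly decreasing error. Put $a=tv$. We have
\[
tv\,q(y+x/v)-tB(x,y+x/v)=tv\,q(y)-t/v .
\]
Applying \eqref{weil} to $\Phi_v=\Phi(\cdot+x/v)$, we find that $g_\Phi\equiv k_\phi$, where for small $s$
\[
\phi(s,v)=\gamma_V\,\beta(v)\eta(v)|v|^{-n}\int_V\widehat{\Phi_v}(w)\psi(-sq(w)/v)\,dw .
\]
Note that $\beta(v)=1$ whenever $x/v$ lies in the support of $\Phi$. Therefore $\phi(0,v)=\gamma_V\eta(v)|v|^{-n}\Phi(x/v)$, which is an arbitrary element of $C_c^\infty(F^\times)$. This finishes the non-Archimedean case.

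In the Archimedean case, let $\square$ be the Laplacian of $q$. Up to a nonzero constant and a character of $v$, the coefficient of $s^j\bar s^k$ in $\phi$ is $(\square^j\overline\square^k\Phi)(x/v)$, where $k=0$ if $F=\mathbb R$. Take orthogonal coordinates, with $z$ along $x$ and $w$ one of the others, and let $\Phi$ have Taylor series $\sum\Phi_{jk}(z)w^{2j}\bar w^{2k}$ along the line $Fx$. On that line, $\square^j\overline\square^k\Phi$ is a nonzero multiple of $\Phi_{jk}$, plus derivatives of the $\Phi_{j'k'}$ with $j'+k'<j+k$. By induction and Borel's lemma, all these restrictions can be prescribed with support in a given compact subset of $F^\times x$.
\end{proof}

\subsection{Completion of the proof of the main theorems}

By Propositions \ref{typeT} and \ref{typeG}, the space $\cM_X$ is the same for all pure inner forms with an $F$-point. We first prove Theorem \ref{single} with $\cM_X$ in place of $\cS(\mathfrak X)$, and then show that these two spaces coincide.

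\begin{proof}[Proof of Theorem \ref{single} for $\cM_X$]
Condition (i) is clearly necessary. In type $T$, if $a\in\Sigma\smallsetminus R^\circ$, every transversal space at $a$ is anisotropic, by \eqref{normal}. So (ii) is necessary by Proposition \ref{push} and Lemma \ref{quadratic}.

Let $\mu\in\cM_X$ satisfy (i) and (ii). Subtracting an element of $\cS(X\times X/G)$, we may assume that $\mu\in\cS(F)$. We claim that at each $a\in\Sigma\smallsetminus R^\circ$, either $\mu$ is flat, or it has the germ of an element of $\cS(X\times X/G)$ supported near $a$. After subtracting these elements, $\mu$ will lie in $\cS(R^\circ)$, by (S3) and Lemma \ref{points}.

In type $G$, the point $a$ is a limit of points of the open set $F\smallsetminus R$, so $\mu$ is flat at $a$. In type $T$ put $m=d_a/2$. If $F$ is non-Archimedean and $m\geq2$, condition (ii) makes $\mu$ vanish near $a$. Otherwise $F=\mathbb R$ or $m=1$. The nonzero values of each transversal space at $a$ then form a coset of a fixed subgroup of index two; we say that this coset \emph{occurs}.

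For every $\xi\in R\smallsetminus\Sigma$, the coset of $\xi_a$ occurs. Indeed, $\xi_1=q(w)$ for a vector $w$ in a transversal space at $1$, which settles the case $a=1$. For $a=0$, consider the curve $\tau\mapsto\sigma(w/\tau)$. It extends to $\tau=0$, with value $Q(w)/q(w)\in X(F)$, and along it $c_{e_1}$ has $\xi_0$-coordinate $\tau^2/q(w)$. The limit point is critical because $0\notin R^\circ$. Hence its transversal space represents $\tau^2/q(w)$ for small $\tau\neq0$.

In the coordinate $\xi_a$, condition (i) now shows that $\mu$ vanishes on a coset which does not occur. By (ii), on a coset which occurs it is $|\xi_a|^{m-1}$ times the restriction of a smooth function $C$. By Lemma \ref{quadratic}, this part of $\mu$ is, near $a$, the pushforward of a multiple of $(C\circ q)\,dw$. This proves the claim.

It remains to decide when (i) and (ii) are vacuous. Suppose that $X$ is not isotropic. In type $G$ and for $A_1$ we have $R\neq F$, and in the other cases (ii) is a nontrivial condition at $1$. Suppose that $X$ is isotropic. Then $R=F$, and the only possible condition is (ii) at $0$, when $E$ is anisotropic and $r\ge3$. For $d=2$ it is vacuous, because $\ell_\chi=\eta$ is bounded. For $d=4,8$ it is not, and these are the non-split forms of $C_n$ and $F_4$.
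\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We know that $\cS(\mathfrak X)\subset\cM_X=\cT\cS^-_{L_X}$. Except for $A_1$ with $\eta\neq1$, a single pure inner form already gives all of $\cM_X$. For $r\geq3$ the group is adjoint, so its quasi-split inner form is a pure inner form. That form is split, or attached to an isotropic Hermitian space over a quadratic extension, and has the required property. For $r=2$ and in type $G$, it is enough to twist by a cocycle of $H$ which makes $H$ isotropic. This is possible for a special orthogonal group in at least three variables. For the lines $G_2$ and $B_3''$ we have $\dim X\geq6$, so only $F=\mathbb R$ with $H$ compact needs attention. There we twist $\operatorname{SU}(3)$ to $\operatorname{SU}(1,2)$, and the compact $G_2$ to the split one.

For $A_1$ with $\eta\ne1$, twisting by $H^1(F,H)$ gives the two binary spaces $W$ of character $\eta$. By what we have proven, they contribute the elements of $\cM_X$ supported where $\eta((1-\xi)/\xi)=1$, resp.\ $-1$. Since $\ell_\chi=\eta$, the space \eqref{MT} is stable under multiplication by $\eta((1-\xi)/\xi)$, so it is the sum of the two.

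In the Archimedean case both spaces carry quotient Fr\'echet topologies, as in \cite{S3}; the set $H^1(F,G)$ is finite. Suppose that $f_j\to0$ and $\cT f_j\to\mu$. The formulas above show that the associated functions $g_j$ tend to $0$ as tempered distributions. By \eqref{gT} and \eqref{gG}, the inverse Fourier transform of $\mu$ vanishes on $F^\times$. It is continuous, so $\mu=0$. The closed graph and open mapping theorems complete the proof.
\end{proof}

\subsection{The other representatives}\label{ssadjoint}

In characteristic zero, the affine homogeneous spherical varieties of rank one with dual group $\SL_2$ or $\PGL_2$ which are missing from \eqref{table} are the quotients by $\pm1$ of those of type $G$; see \cite[\S2.2]{S3}. (Varieties with a root of type $N$ have no dual group in the sense of \cite{SV}.) Assume that $\operatorname{char}F\ne2$. A form of such a quotient with a rational point is
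\[
\bar X=\mathbb P(V)\smallsetminus\{q=0\},\qquad\text{with invariant}\quad \bar c(x,y)=\frac{B(x,y)^2}{q(x)q(y)},
\]
because the point lifts to a twist of the double cover. Here $\dim V=2n\geq4$; put $s_0=n-1$ and $\eta=\eta_V$.

Take $G^*=\GL_2$ with central character $\eta$. Enlarge its standard test measures to a space $\cS^-_{L_{\bar X}}$ by allowing at infinity the measures $\varphi\,d^\times\xi$ such that $|\zeta|^{s_0-1}\varphi(\delta\zeta^2)$ is a smooth function of $\zeta^{-1}$, for every $\delta\in F^\times$. With $\operatorname{sq}(x)=x^2$, put
\[
\bar\cT f=|\xi|^{\frac{s_0-1}2}\cdot\bigl[\operatorname{sq}_*(|\cdot|^{1-s_0}\psi\,dx)\star f\bigr].
\]
The convolution is defined by \eqref{conv} after pullback along each map $\xi=\delta\zeta^2$.

\begin{theorem}
The operator $\bar\cT$ is injective on $\cS^-_{L_{\bar X}}$. Its image contains $\cS(\bar X\times\bar X/G)$, with equality if $V$ is isotropic. In particular, it is an isomorphism onto the sum of these spaces over all pure inner forms.
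\end{theorem}

\begin{proof}
Both sides decompose according to the finitely many square classes $\delta$ of $\xi$. The pullback of $\bar\cT f$ along $\xi=\delta\zeta^2$ is a constant multiple of $\hat g_\delta$, where $g_\delta(t)=|t|^{1-s_0}\varphi(\delta t^{-2})$.

Let $\delta=1$. Since $\bw(\zeta^2)=\zeta\bw'(\zeta)$, the standard part of $g_1$ is the function \eqref{gG} attached to $\Phi|_{\SL_2}$. This restriction is arbitrary subject to $\Phi(-\bg)=\eta(-1)\Phi(\bg)$. So $\hat g_1$ ranges over the even elements of the space $\cM_X$ attached to $n$ and $\eta$. If $\delta$ is not a square, then $uy^2$ stays away from $1$ in \eqref{OGL}. By Lemma \ref{kloosterman}(1), $\hat g_\delta$ then ranges over the even elements of $\cS(F)$.

On the other side, $\bar X(F)$ is covered by the quadrics $X_a=\{q=a\}$, for $a$ in a set of representatives of the square classes. On $X_a\times X_a$, the invariant $\bar c$ is the square of the invariant of $(V,q/a)$, which has the same $\eta$. If $ab$ is not a square, $B$ is a submersion on $X_a(F)\times X_b(F)$. This proves the inclusion. If $V$ is isotropic, choose an anisotropic $x$ orthogonal to a hyperbolic plane. Then $X_{q(x)}$ is isotropic, and $B(x,\cdot)$ maps every $X_b(F)$ onto $F$. Equality follows from Theorem \ref{single} and (S2). An isotropic pure inner form exists as in the proof of Theorem \ref{main}.
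\end{proof}

\section{The fundamental lemma}\label{secFL}

\subsection{Unramified forms}

Let $F$ be non-Archimedean, with ring of integers $\fo$ and uniformizer $\varpi$, and let $\psi$ have conductor $\fo$. Let $\eta$ be the unramified character with $\eta(\varpi)=-1$. The non-split unramified forms are the following.
\begin{enumerate}
\item[(U)] Type $T$, $d=2$. The lattice $J(\fo)$ consists of the Hermitian $r\times r$ matrices over $\fo_E$, with $E/F$ unramified.
\item[(O)] Type $T$, $r=2$, $d\geq4$. The lattice $J(\fo)\ni1$ is unimodular for $\det$. For $G=G_2$ it is the ring of split octonions, with $\det=(\operatorname{Nm}-\epsilon\tr^2)/(1-4\epsilon)$, where $\epsilon\in\fo$ and $x^2-x+\epsilon$ is irreducible modulo $\varpi$.
\item[(G)] Type $G$, with $G=\SO(V)$ and a unimodular lattice $V(\fo)$.
\end{enumerate}
Let $K=G(\fo)$, and let $\|\cdot\|$ be the norm defined by the lattice.

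\begin{lemma}\label{orbits}
The group $K$ is transitive on the primitive vectors of $\Omega$ with a given trace, resp.\ on the primitive vectors of $V$ with a given value of $q$.
\end{lemma}

\begin{proof}
For the classical groups this is Witt's theorem for unimodular lattices \cite{Kn,Jac}. In case (O) it is applied to the primitive sublattice spanned by $1$ and the vector. To pass from the orthogonal to the special orthogonal group, compose if necessary with the reflection in a vector of unit length in the orthogonal complement. Such a vector exists, since the complement has more than half the total rank.

For $G_2$, write octonions as Zorn matrices $(a,v,u,b)$, with $u,v\in\fo^3$, trace $a+b$ and norm $ab-u\cdot v$. The group $K$ contains $\SL_3(\fo)$, the involution $(a,v,u,b)\mapsto(b,-u,-v,a)$, and for $p\in\fo^3$ the element
\[
\delta_p(a,v,u,b)=\bigl(a-p\cdot u,\ v+(a-b-p\cdot u)p,\ u-v\times p,\ b+p\cdot u\bigr).
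\]
A primitive vector of $\Omega$ is not scalar modulo $\varpi$, so these elements allow us to make $u$ equal to the first basis vector $\varepsilon$. Applying $\delta_{a\varepsilon}$ makes $a=0$ and keeps $u$ primitive. By the involution and $\SL_3(\fo)$ we reach $b=0$, $v=\varepsilon$. Choose $p$ with $p\cdot\varepsilon=0$ and $u-\varepsilon\times p\in\fo\varepsilon$; then $p\cdot u=0$. Applying $\delta_p$ and an element of $\SL_3(\fo)$, we reach $(a,\varepsilon,u_1\varepsilon,0)$. This is determined by the trace and the norm, and $\operatorname{Nm}=\epsilon\tr^2$ on $\Omega$.
\end{proof}

Let $X_\emptyset$ be the boundary degeneration, that is, the cone $\Omega\cap\{\tr=0\}$, resp.\ $\{q=0\}\smallsetminus\{0\}$. For $s>0$, the functions on $X_\emptyset(F)$ which are homogeneous of degree $s$ form a degenerate principal series. By Lemma \ref{orbits}, its $K$-fixed vectors are the multiples of $\|\cdot\|^s$. For $h$ in the spherical Hecke algebra $\mathcal H(G,K)$, define $\check h$ by
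\[
h\star\|\cdot\|^s=\check h(z)\|\cdot\|^s,\qquad
z=\begin{cases}|\varpi|^{s+s_1}&\text{in type }T,\\ \eta(\varpi)|\varpi|^{s+s_0}&\text{in type }G.\end{cases}
\]

Let $\mathcal H^*$ be the spherical Hecke algebra of $G^*$, with central character $\omega$ in type $T$. We evaluate its Satake transforms at $\diag(z^{-1},\omega(\varpi)z)\in\GL_2(\mathbb C)$, resp.\ at $\diag(z,1)\in\PGL_2(\mathbb C)$. It has a basis $(h_k)_{k\ge0}$ with transforms
\[
\check h_k(z)=z^{-k}\sum_{j=0}^k(\omega(\varpi)z^2)^j,\qquad\text{resp.}\qquad \check h_k(z)=z^{-k}\sum_{j=0}^{2k}z^j .
\]
It acts by right translation on spherical Whittaker functions. These are the right $G^*(\fo)$-invariant functions with $\cW(\bn(b)\bg)=\psi(b)\cW(\bg)$, not necessarily eigenfunctions. The Casselman--Shalika formula \cite{CS} is equivalent to the identity
\begin{equation}\label{CS}
(h_k\cW)(1)=|\varpi|^{-k/2}\,\cW(\diag(\varpi^k,1)),\quad\text{resp.}\quad (h_k\cW)(1)=|\varpi|^{-k}\,\cW(\diag(\varpi^k,\varpi^{-k})),
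\end{equation}
for all such $\cW$.

For an unramified quasi-character $\nu$ with $|\nu(\varpi)|<1$ put
\[
\kappa_\nu=(1-\nu(\varpi))\sum_{j\ge0}\Bigl(\frac{\nu(\varpi)}{|\varpi|}\Bigr)^j1_{\varpi^j\fo},
\qquad\text{so that}\qquad
\hat\kappa_\nu(t)=\begin{cases}1,&|t|\le1,\\ \nu(t)^{-1},&|t|>1,\end{cases}
\]
and write $\kappa=\kappa_\chi$. By \eqref{weil}, a unimodular quadratic lattice $W(\fo)$ of rank $2m$ satisfies $q_*(1_{W(\fo)}dw)=\kappa_\nu$ with $\nu=\eta_W|\cdot|^m$. The basic Whittaker function is defined by
\[
\cW_X(\diag(a,1))=\omega\eta(a)|a|^{\frac12+s_2}\kappa(a),\quad\text{resp.}\quad
\cW_X(\diag(a,a^{-1}))=\eta(a)|a|^{1+s_0}1_\fo(a).
\]
Up to a constant it is the generating series of $L_X$. That is, one expands the local factor $L_X$ in the $\check h_k$, and applies the corresponding series of Hecke operators to the Whittaker function supported on the identity double coset.

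For $\cW\in\mathcal H^*\cW_X$, let $f_\cW$ be the measure attached as in \S\ref{ssnotation} to $O(\xi)=\int\cW(\bw(\xi)\bn(b))\psi(-b)\,db$, with $\bw'(\zeta)$ in type $G$. The computations below show that these integrals converge absolutely.

\begin{theorem}\label{FL}
There is a unique algebra homomorphism $h\mapsto h^*$ from $\mathcal H(G,K)$ to $\mathcal H^*$ such that $h^*$ has Satake transform $\check h$. Let $\mu_0$ be the $K$-invariant probability measure on $X(\fo)$. For a suitable invariant measure $dy$ on $X(F)$ and all $h\in\mathcal H(G,K)$, the measure $f_{h^*\cW_X}$ belongs to $\cS^-_{L_X}$, and
\[
\cT f_{h^*\cW_X}=c_*\bigl(\mu_0\otimes(h\star1_{X(\fo)})\,dy\bigr).
\]
\end{theorem}

The case $A_1$ is in \cite{S1}, and our argument in case (G) is essentially that of \cite{GW}.

\subsection{Reduction to two identities}

For $\phi\in\cF(X)$ and $x_\emptyset\in X_\emptyset(F)$ put
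\[
\mathcal P\phi(x_\emptyset)=\int_X\phi(y)|c(x_\emptyset,y)|^s\,dy .
\]
This is an equivariant map into the degenerate principal series. Fix $x\in X(\fo)$. We will construct functions $\phi_k$ of $\|y\|$, supported in $\|y\|\le|\varpi|^{-k}$ and nonzero where equality holds, with $\phi_0=1_{X(\fo)}$, such that
\begin{align}
\mathcal P\phi_k&=\check h_k(z)\,\mathcal P\phi_0,\label{A}\\
c_{x*}(\phi_k\,dy)&=\cT f_{h_k\cW_X}.\label{B}
\end{align}
These identities imply the theorem. By Lemma \ref{orbits}, $h\star\phi_0$ is a finite sum $\sum a_k\phi_k$. Applying $\mathcal P$, and noting that $\mathcal P\phi_0\neq0$, we get $\check h=\sum a_k\check h_k$. Thus $h^*=\sum a_kh_k$. The formula of the theorem follows from \eqref{B}, since $K$ is transitive on $X(\fo)$. Membership in $\cS^-_{L_X}$ follows from Theorem \ref{main} and the injectivity of \eqref{conv}.

It is enough to check \eqref{A} at one primitive vector $x_\emptyset$. For $a\in F$ write $\tilde a=a$ if $|a|>1$, and $\tilde a=1$ otherwise.

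\subsection{Type $G$}

Let $\phi_k(y)=\chi(\varpi)^k1_{V(\fo)}(\varpi^ky)$, and let $dy$ be the Leray measure. Choose integral coordinates in which $B(x_\emptyset,y)=y_1$ and $q=y_1y_2+q'$, with $q'$ unimodular in the remaining variables. Then
\[
\int_{V(\fo)}|y_1|^s\psi(aq(y))\,dy=\hat\kappa(a)\int_{|y_1|\le|\tilde a|^{-1}}|y_1|^s\,dy_1=A(s)\hat\kappa_\nu(a),\qquad\nu=\chi|\cdot|^{s+1},
\]
with $A(s)>0$. Invert the Fourier transform in $a$ and evaluate at $\varpi^{2k}$. By homogeneity this gives $z^k\,\mathcal P\phi_k(x_\emptyset)=A(s)\kappa_\nu(\varpi^{2k})$. Since $\nu(\varpi)/|\varpi|=z$, this is \eqref{A}.

Let $\rho$ be the Weil representation of $\SL_2$ on $\cF(V)$ \cite[\S1]{JL}. The element $\bn(b)$ multiplies by $\psi(bq)$, the element $\diag(a,a^{-1})$ sends $\Phi$ to $\eta(a)|a|^n\Phi(a\,\cdot)$, and $\bw'(1)$ acts by the inverse Fourier transform. Thus $\cW_X(\bg)=\rho(\bg)1_{V(\fo)}(x)$. By \eqref{CS}, the orbital integral of $h_k\cW_X$ is
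\[
O(\zeta)=\eta(\zeta)|\zeta|^{-n}\int_F\int_V\chi(\varpi)^k1_{V(\fo)}(\varpi^ky)\,\psi\bigl(b(q(y)-1)-B(x,y)/\zeta\bigr)\,dy\,db .
\]
The inner integral is $O(|b|^{-n})$. By Fourier inversion, the function \eqref{gG} is $g(t)=\int_X\phi_k(y)\psi(-tB(x,y))\,dy$, which is \eqref{B}.

\subsection{Type $T$}

Give the cone the measure $d\Omega(ty)=|t|^{2s_1}dt\,dy$, for $t\in F^\times$ and $y\in X$, where $dy$ comes from an invariant volume form. It is homogeneous of degree $rd/2$. Up to a constant, it is the Leray measure of $\det=0$ in case (O). In case (U), on the image of $v\mapsto vv^*$, it is the pushforward of a Haar measure on $E^r$. Put
\[
\Phi_0=\sum_{j\ge0}\lambda^{-j}\,1_{\varpi^jJ(\fo)},\qquad\lambda=\frac{\chi(\varpi)}{|\varpi|},\qquad
\phi_k(y)=|\varpi|^{ks_1}\Phi_0(\varpi^ky).
\]
The function $\Phi_0$ is modeled on the spherical vector of a minimal representation \cite{KP}. Normalize $dy$ so that $\Phi_0\,d\Omega$ has mass one, and let
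\[
\Lambda(u)=\int_\Omega\Phi_0(y)\psi(c(u,y))\,d\Omega(y),\qquad u\in J.
\]
Fix an integral frame with $e_1=x$.

\begin{lemma}\label{gauss}
We have
\[
\Lambda\Bigl(\sum_i a_ie_i\Bigr)=\prod_i\hat\kappa(a_i),\qquad
\Lambda(a\cdot1+bx_\emptyset)=\hat\kappa(a)^r\,\hat\kappa(b/\tilde a^2).
\]
\end{lemma}

\begin{proof}
In case (U) we have $\lambda=-1$, so $\Phi_0|_\Omega$ is the characteristic function of $\{vv^*:v\in\fo_E^r\}$. Thus $\Lambda(u)=\int_{\fo_E^r}\psi(v^*uv)\,dv$, and the first formula follows.

In case (O), the pushforward of $1_{J(\fo)}d\Omega$ to the coordinates $(y_1,y_2)$ is a multiple of $1_{\fo^2}\cdot\kappa(y_1y_2)$. Write $[k]=1+\lambda+\dots+\lambda^k$, and note that $|\varpi|^{d-2}=\lambda^2$. At a point with valuations $k_1,k_2\geq0$, the pushforward of $\Phi_0\,d\Omega$ then has density proportional to
\[
\sum_{j=0}^{\min(k_1,k_2)}\lambda^j[k_1+k_2-2j]=[k_1][k_2],
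\]
by the Clebsch--Gordan formula. This proves the first formula.

Next, $\Lambda$ is invariant under $\GL_r(\fo_E)$ in case (U), and under the orthogonal group of $(J(\fo),\det)$ in case (O). Under this group, $a\cdot1+bx_\emptyset$ is equivalent to the diagonal element with entries $(a,\dots,a)$ if $|b|\le|a|$, and $(b,a^2/b,a,\dots,a)$ otherwise. In case (U), this follows by diagonalizing the Gram matrix $\left(\begin{smallmatrix}b&a\\a&0\end{smallmatrix}\right)\oplus aI_{r-2}$. In case (O) it is Witt's theorem, since both elements have $\det=a^2$ and norm $\max(|a|,|b|)$. Substituting in the first formula gives the second.
\end{proof}

\begin{proof}[Proof of \eqref{A}]
By the lemma, the pushforward of $\psi(a\tr)\Phi_0\,d\Omega$ under $c(x_\emptyset,\cdot)$ is $\hat\kappa(a)^r$ times the image of the measure $\kappa$ under division by $\tilde a^2$. Therefore
\[
\int_\Omega|c(x_\emptyset,y)|^s\psi(a\tr y)\Phi_0(y)\,d\Omega=A(s)\hat\kappa_\nu(a),\qquad \nu=\chi^r|\cdot|^{2s},
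\]
with $A(s)>0$. Fourier inversion gives
\[
|t|^{2s_1+s}\int_X\Phi_0(ty)|c(x_\emptyset,y)|^s\,dy=A(s)\kappa_\nu(t),
\]
where both sides depend only on $|t|$. At $t=\varpi^k$ the left side is $z^k\,\mathcal P\phi_k(x_\emptyset)$. Since $\nu(\varpi)/|\varpi|=\omega(\varpi)z^2$, this is \eqref{A}.
\end{proof}

\begin{proof}[Proof of \eqref{B}]
Let $\kappa'=\kappa_{\chi^{r-1}}$, so that $\hat\kappa'=\hat\kappa^{r-1}$. By the lemma, the pushforward of $\Phi_0\,d\Omega$ under $y\mapsto(y_1,\tr y-y_1)$ is $\kappa\otimes\kappa'$. Write these two coordinates as $(t\xi,t(1-\xi))$; the Jacobian is $|t|$. With $t=\varpi^k$ from now on, we get
\begin{equation}\label{Xside}
c_{x*}(\phi_k\,dy)=|t|^{1-s_1}\kappa(t\xi)\,\kappa'(t(1-\xi))\,d\xi .
\end{equation}

On the Kuznetsov side, \eqref{CS} shows that the orbital integral of $h_k\cW_X$ is
\[
O(\xi)=|t|^{1/2}\int\cW_X(\bw(t\xi)\bn(b))\psi(-tb)\,db .
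\]
For $|b|>1$ we have $\bw(u^{-1})\bn(b)\in(b/u)\,\bn(-u/b)\diag(u/b^2,1)\,G^*(\fo)$. Hence, for all $b$,
\[
\cW_X(\bw(u^{-1})\bn(b))=\eta(u)|u|^{\frac12+s_2}\,\hat\kappa'(b)\,g_b(u),
\]
where $g_b=\kappa$ for $|b|\le1$, and $g_b(u)=\chi(b)|b|^{-2}\psi(-u/b)\kappa(u/b^2)$ for $|b|>1$. The function $g$ of \eqref{gT} thus satisfies
\[
g(tu)=\eta(t)|t|^{-s_2}\int\hat\kappa'(b)\psi(-tb)\,g_b(u)\,db .
\]
The integrand is $O(|b|^{-1-2s_2})$ uniformly in $u$, and $s_2\geq\frac12$.

For $|b|>1$ we have $\hat g_b(y)=\chi(b)\hat\kappa(b^2y-b)$. The $L^1$-norm of $\hat\kappa'(b)\hat g_b$ on a fixed compact set is $O(|b|^{-1-2s_2}\log|b|)$. So $\hat g$ is locally integrable, and may be computed under the integral sign. For $|b|>1$ we also have
\[
\max(|\tau|,\ |b|\,|b-\tau|)=|b|\max(1,|b-\tau|),
\]
which gives $\iota\hat g_b(\tau)=\hat\kappa(\tau-b)$. The latter identity clearly holds for $|b|\le1$ as well. Since $1-d/2-s_2=-s_1$, we obtain
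\[
\iota\hat g(t\tau)=|t|^{-s_1}\int\hat\kappa'(b)\psi(-tb)\,\hat\kappa(\tau-b)\,db .
\]
This is a convolution of two square-integrable functions. Its Fourier transform is the product of their transforms, so $\widehat{\iota\hat g}$ equals \eqref{Xside}. This proves \eqref{B}, and with it Theorem \ref{FL}.
\end{proof}

\begin{thebibliography}{KMRT}

\bibitem[AG1]{AG1} A. Aizenbud and D. Gourevitch, \emph{Schwartz functions on Nash manifolds}, Int. Math. Res. Not. (2008).

\bibitem[AG2]{AG2} A. Aizenbud and D. Gourevitch, \emph{Smooth transfer of Kloosterman integrals (the Archimedean case)}, Amer. J. Math. 135 (2013).

\bibitem[AHW1]{AHW1} A. Asok, M. Hoyois and M. Wendt, \emph{Generically split octonion algebras and $\mathbb A^1$-homotopy theory}, Algebra Number Theory 13 (2019).

\bibitem[AHW2]{AHW2} A. Asok, M. Hoyois and M. Wendt, \emph{Affine representability of quadrics revisited}, J. Algebra 608 (2022).

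\bibitem[CS]{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II: the Whittaker function}, Compositio Math. 41 (1980).

\bibitem[Far]{Far} J. Faraut, \emph{Distributions sph\'eriques sur les espaces hyperboliques}, J. Math. Pures Appl. 58 (1979).

\bibitem[GG]{GG} W. T. Gan and R. Gomez, \emph{A conjecture of Sakellaridis--Venkatesh on the unitary spectrum of spherical varieties}, arXiv:1111.6694.

\bibitem[GW]{GW} W. T. Gan and X. Wan, \emph{Relative character identities and theta correspondence}, arXiv:1905.13502.

\bibitem[GPR]{GPR} S. Garibaldi, H. P. Petersson and M. L. Racine, \emph{Albert algebras over commutative rings}, Cambridge University Press, 2024.

\bibitem[Jac]{Jac} R. Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962).

\bibitem[JL]{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

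\bibitem[KP]{KP} D. Kazhdan and A. Polishchuk, \emph{Minimal representations: spherical vectors and automorphic functionals}, in Algebraic groups and arithmetic, Tata Inst. Fund. Res., 2004.

\bibitem[Kn]{Kn} M. Kneser, \emph{Quadratische Formen}, Springer, 2002.

\bibitem[KS]{KS} F. Knop and B. Schalke, \emph{The dual group of a spherical variety}, arXiv:1702.08264.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem[Li]{Li} Z. Li, \emph{Fundamental lemma for rank one spherical varieties of classical types}, arXiv:2511.05377.

\bibitem[RS]{RS} S. Rallis and G. Schiffmann, \emph{Distributions invariantes par le groupe orthogonal}, in Lecture Notes in Math. 497, Springer, 1975.

\bibitem[S1]{S1} Y. Sakellaridis, \emph{Beyond endoscopy for the relative trace formula I: local theory}, arXiv:1207.5761.

\bibitem[S2]{S2} Y. Sakellaridis, \emph{Transfer operators and Hankel transforms between relative trace formulas, II: Rankin--Selberg theory}, arXiv:1805.04640.

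\bibitem[S3]{S3} Y. Sakellaridis, \emph{Functorial transfer between relative trace formulas in rank 1}, Duke Math. J. 170 (2021); arXiv:1808.09358.

\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem[We]{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964).

\end{thebibliography}

\end{document}
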